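\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\lgrp}{$\ell$-group}
\newcommand{\lsgrp}{$\ell$-subgroup}
\newcommand{\eqdef}{\overset{\mathrm{def}}{=}}
\newcommand{\seq}[1]{\langle{#1}\rangle}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\rF}{\mathrm{F}}
\newcommand{\vt}{\mathsf{t}}
\newcommand{\vx}{\mathsf{x}}
\newcommand{\vz}{\mathsf{z}}
\newcommand{\Wr}{\mathbin{\mathrm{Wr}}}
\DeclareMathOperator{\Cs}{Cs}
\DeclareMathOperator{\Csc}{Cs_c}
\DeclareMathOperator{\sg}{sg}
\DeclareMathOperator{\cmp}{cmp}

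\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Varieties from Conrad frames]{Recovering varieties of lattice-ordered groups from their Conrad frames}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{06F15; 06D05; 06D22; 06F20; 08B20; 03E05; 20E22}
\keywords{Lattice-ordered group; convex; Conrad frame; spectrum; variety; normal-valued; representable; Cevian; wreath product; free set}

\begin{document}

\begin{abstract}
Let $\cU$ be either the variety of all representable \lgrp{s}, or a product $\cV\cA$ of a nontrivial variety of \lgrp{s} with the Abelian variety. The second case covers all \lgrp{s}, the normal-valued ones, and the solvable ones of length at most $n$, for $n\geq2$. We prove that \emph{if an \lgrp\ has the same lattice of convex \lsgrp{s} as the free member of $\cU$ on $\aleph_2$ generators, then the variety that it generates contains $\cU$ or the order dual of $\cU$}. Hence these lattices determine $\cU$ up to duality, and the varieties of \lgrp{s} give rise to continuum many distinct classes of lattices. Furthermore, every \lgrp\ is involved in all representations of some Conrad frame. The Abelian, weakly Abelian, representable, normal-valued, and arbitrary \lgrp{s} give five distinct classes of lattices, even up to homomorphic images. The bound $\aleph_2$ is optimal.
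\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

Since Conrad's work in the sixties \cite{Con65}, a lattice-ordered group (in short \emph{\lgrp}) $G$ has commonly been studied through its lattice $\Cs G$ of convex \lsgrp{s}. Such lattices are called \emph{Conrad frames} in Iberkleid, Mart\'{\i}nez, and McGovern \cite{IMM}. The frame $\Cs G$, its lattice $\Csc G$ of compact elements, and the prime spectrum of $G$ determine each other, and one would like to know how much of the group law they remember. For a variety $\cU$ of \lgrp{s}, denote by $\bC(\cU)$ the class of all isomorphic copies of lattices $\Csc G$ with $G\in\cU$. The question is then to what extent $\bC(\cU)$ determines $\cU$.

Kenoyer \cite{Ken} and McCleary \cite{McC} showed that a Conrad frame may force non-commutativity. Within the variety $\cN$ of normal-valued \lgrp{s}, which contains every proper variety, the known results point the other way. Wehrung \cite{MV1} proved that every countable Conrad frame, in the sense that $\Csc G$ is countable, comes from an Abelian \lgrp. For normal-valued $G$ the lattice $\Csc G$ has countably based differences \cite{IMM}, so a theorem of Plo\v{s}\v{c}ica and Wehrung \cite{PW2} extends this conclusion to the cardinality $\aleph_1$. New obstructions appear at $\aleph_2$. Wehrung \cite{Ceva} showed that every $\Csc G$ carries a \emph{Cevian operation}, and constructed a completely normal lattice with countably based differences that does not; see \cite{Plo,NonElt} for further developments. This obstruction applies to all \lgrp{s} at once, so it does not distinguish between varieties. To our knowledge, it was not known whether some normal-valued \lgrp\ has a Conrad frame that no Abelian \lgrp\ has.

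In this paper we prove that from $\aleph_2$ on, Conrad frames detect all identities of \lgrp{s}. Denote by $\cA$ and $\cR$ the varieties of Abelian and of representable \lgrp{s}, by $\rF_{\cU}(\kappa)$ the free member of $\cU$ on $\kappa$ generators, and by $\cU^\partial$ the variety obtained from $\cU$ by reversing the order. Our main result (cf. Theorems \ref{T:Prod} and \ref{T:Repr}) is the following.
\begin{quote}\em
Let $\cU$ be either $\cR$ or $\cV\cA$, for a nontrivial variety $\cV$. Let $\kappa$ be a regular uncountable cardinal and let $G$ be any \lgrp. If $\Csc\rF_{\cU}(\kappa^+)$ is a homomorphic image of $\Csc G$, then $\rF_{\cU}(\kappa)$ or $\rF_{\cU^\partial}(\kappa)$ is a homomorphic image of an \lsgrp\ of $G$.
\end{quote}
Consequently (cf. Corollary \ref{C:Var}), for such $\cU$ and for \emph{every} variety $\cW$,
\[
\bC(\cU)\subseteq\bC(\cW)\quad\text{iff}\quad
\cU\subseteq\cW\ \text{ or }\ \cU^\partial\subseteq\cW\,.
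\]
This is an analogue, for \lgrp{s}, of Gillibert's theorem \cite{Gil} on congruence classes of finitely generated lattice varieties. It applies to $\cN$, to each $\cA^n$ with $n\geq2$, and to continuum many other varieties. Some assumption on $\cU$ is needed, because nilpotent \lgrp{s} have Abelian frames (cf. Proposition \ref{P:Nilp}). On the other hand, we find a metabelian \lgrp\ in which all convex \lsgrp{s} are normal and whose frame is not Abelian (cf. Theorem \ref{T:Ham}).

The proof has two parts. In Section \ref{S:Ruler}, which is valid for every variety, we use one free generator as a ruler against which the elements of $G$ are measured. This yields a total preorder on the positive cone of every \lgrp\ of permutations in $\cU$, and a comparison between ``products'' and elements, both defined by fixed terms. Here we borrow two ideas from \cite{Ceva}: the Cevian inequalities, and the combination of a free set argument with Ceva's configuration. No condensates are needed.

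In Sections \ref{S:Prod} and \ref{S:Repr} we compute these terms on pairs of elements that generate very simple groups, namely Abelian groups or copies of $\ZZ\wr\ZZ$. We then show that in a wreath product, any computation can be broken into steps that each involve only such a pair. Section \ref{S:Ham} deals with the weakly Abelian and nilpotent cases, and Section \ref{S:Cons} collects the consequences.

\section{Notation, terminology, and basic concepts}\label{S:Basic}

\subsection{Sets, preorders}
For elements $a$, $b$ of a chain, $\cmp(a,b)$ is $-1$, $0$, or $1$ according as $a<b$, $a=b$, or $a>b$. For a total preorder $\preceq$, with strict part $\prec$ and equivalence $\sim$, the corresponding number is denoted by $[a:b]$.

We need two classical facts (cf. \cite{EHMR}). By the \emph{$\Delta$-system lemma}, every uncountable family of finite sets has an infinite subfamily whose pairwise intersections are all equal. By the \emph{free set theorem}, if $S$ maps a set $X$ of regular uncountable cardinality $\kappa$ to finite subsets of $X$, then there is $Y\subseteq X$ of cardinality $\kappa$ such that $S(x)\cap Y\subseteq\set{x}$ for all $x\in Y$.

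\subsection{Lattice-ordered groups and their varieties}
Our reference is Kopytov and Medvedev \cite{KM}. We write \lgrp{s} multiplicatively, except for $\ZZ$, $\RR$, and the like, and permutations act on the right. An \emph{o-group} is a totally ordered group. The elements of $\Csc G$ are the convex \lsgrp{s} $\seq{g}$ generated by single elements $g\in G^+$, and
\[
\seq{g}\vee\seq{h}=\seq{g\vee h}=\seq{gh}\,,\qquad
\seq{g}\cap\seq{h}=\seq{g\wedge h}\qquad(g,h\in G^+)\,.
\]
Moreover, $\seq{g}\subseteq\seq{h}$ iff $g\leq h^n$ for some $n>0$. Thus $\Csc$ is a functor to distributive lattices with zero.

The product $\cV\cW$ of two varieties consists of all \lgrp{s} $G$ with an $\ell$-ideal $N\in\cV$ such that $G/N\in\cW$. We denote by $\cL$ the variety of all \lgrp{s}, and by $\cH$ the variety of \emph{weakly Abelian} \lgrp{s}. The latter is defined by $y^{-1}|x|y\leq|x|^2$, so all convex \lsgrp{s} of its members are normal. The variety $\cR$ is generated by the o-groups. Recall that $\cA\subsetneq\cH\subsetneq\cR\subsetneq\cN\subsetneq\cL$, that $\cN\cA=\cN$, and that every nontrivial variety contains $\cA$.

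Reversing the order of an \lgrp\ does not change its convex \lsgrp{s}, so $\bC(\cU^\partial)=\bC(\cU)$. It may happen that $\cU^\partial\neq\cU$ (cf. Huss and Reilly \cite{HR}).

\subsection{Signs of terms}\label{Su:Signs}
A \emph{pointed \lgrp} is an \lsgrp\ $K$ of the automorphism \lgrp\ of a chain, together with a point $e$ of that chain. The \emph{sign} of $x\in K$ is $\sg x\eqdef\cmp(ex,e)$. An o-group is always viewed as acting on itself, with the identity as base point.

Every term of the language of \lgrp{s} can be written as $\vt=\bigvee_i\bigwedge_jw_{ij}$ for finitely many group words $w_{ij}$. We fix such an expression and call the $w_{ij}$ \emph{the words of} $\vt$. Then
\[
\sg\vt(\vec a)=\max\nolimits_i\min\nolimits_j\sg w_{ij}(\vec a)\,.
\]
Two tuples, possibly from different pointed \lgrp{s}, have \emph{the same type} if every group word has the same sign at both. The same then holds for every term. The next two lemmas are immediate consequences of the max-min form.

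\begin{lemma}\label{L:Quot}
If every group word with nonzero sign at $\vec a$ has the same sign at $\vec b$, then the same holds for every term.
\end{lemma}

\begin{lemma}\label{L:PL}
Let $\Theta=\max_i\min_j\sg a_{ij}$, for finitely many affine functions $a_{ij}$ of one variable over an ordered field. Then $\Theta$ is constant near every point where it is nonzero, and near every point where no nonconstant $a_{ij}$ vanishes. Hence $\Theta$ has a zero between any two points where it takes opposite nonzero values.
\end{lemma}

\section{Measuring an \lgrp\ against a ruler}\label{S:Ruler}

Throughout this section we fix a nontrivial variety $\cU$, a regular uncountable cardinal $\kappa$, an \lgrp\ $G$, and a surjective lattice homomorphism
\[
\theta\colon\Csc G\twoheadrightarrow\Csc F\,,\quad\text{where }F\eqdef\rF_{\cU}(\kappa^+)\,.
\]
Let $\vx_i$, for $i<\kappa^+$, be the free generators of $F$. Pick $y_i\in G^+$ with $\theta\seq{y_i}=\seq{\vx_i\vee1}$, and denote by $G_0$ the \lsgrp\ generated by the $y_i$ with $i<\kappa$. The letter $K$ will stand for an arbitrary pointed member of $\cU$.

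Say that a total preorder on an \lgrp\ is \emph{admissible} if it is invariant under right multiplication and if $g\preceq h$ implies both $g\vee h\sim h$ and $g\wedge h\sim g$. Such a preorder contains the lattice order. (On the correspondence between spectra and right-invariant preorders, see Colacito and Marra \cite{CM}.)

Any map $\pi\colon\kappa^+\to K^+$ determines a homomorphism $F\to K$. Compose $\theta$, the induced map $\Csc F\to\Csc K$, and the map $\seq{x}\mapsto\sg x$ for $x\in K^+$. We get a $0$-lattice homomorphism $\chi_\pi\colon\Csc G\to\set{0,1}$. Let
\[
g\preceq_\pi h\quad\text{hold if}\quad\chi_\pi\seq{gh^{-1}\vee1}=0\,.
\]

\begin{lemma}\label{L:Point}
The relation $\preceq_\pi$ is an admissible total preorder on $G$, with $[y_i:1]_\pi=\sg\pi(i)$ for all $i$. For all $g,h\in G$ there is a term $\vt_{g,h}$, independent of $K$ and $\pi$, such that $[g:h]_\pi=\sg\vt_{g,h}(\pi)$.
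\end{lemma}

\begin{proof}
Totality and transitivity follow from the Cevian relations
\[
(gh^{-1}\vee1)\wedge(hg^{-1}\vee1)=1\,,\qquad
gk^{-1}\vee1\leq(gh^{-1}\vee1)(hk^{-1}\vee1)\,.
\]
Right invariance is obvious, and so is the statement about $y_i$. Admissibility follows from $(g\vee h)h^{-1}=g(g\wedge h)^{-1}=gh^{-1}\vee1$. Finally, pick $a,b\in F^+$ such that $\theta\seq{gh^{-1}\vee1}=\seq{a}$ and $\theta\seq{hg^{-1}\vee1}=\seq{b}$. Then $a\wedge b=1$, so $a$ and $b$ are the positive and negative parts of $ab^{-1}$. Any term representing $ab^{-1}$ will do.
\end{proof}

Since $|G_0|\leq\kappa$, there is $r$ with $\kappa\leq r<\kappa^+$ such that $\vx_r$ occurs in no $\vt_{g,h}$ with $g,h\in G_0$. The element $y_r$ is our ruler.

By the free set theorem, there is $I\subseteq\kappa$ of cardinality $\kappa$ such that $\vx_j$ does not occur in $\vt_{y_i,y_r}$ whenever $i\neq j$ in $I$. From now on we only consider maps $\pi$ that take the value $1$ outside $I\cup\set{r}$. As there are only countably many binary terms, we may shrink $I$ so that for one such term $R_0$,
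\[
[y_i:y_r]_\pi=\sg R_0(\pi(i),\pi(r))\quad\text{for all }i\in I\,.
\]
By the choice of $r$, \emph{the restriction of $\preceq_\pi$ to $G_0$ does not depend on $\pi(r)$}.

The next lemma is a symmetric case of the Ceva configuration of \cite[\S~3]{Ceva}.

\begin{lemma}\label{L:Ceva}
There are positive integers $m$, $n$ such that $\sg R_0(t,u)=\sg(mt-nu)$ for all $t,u\in\RR^+$.
\end{lemma}

\begin{proof}
On $\RR^2$, the term $R_0$ defines a continuous, positively homogeneous function. By Lemma \ref{L:Point}, $R_0(1,0)>0>R_0(0,1)$. Hence $R_0(1,\cdot)$ has a least zero $\lambda$ on $\RR^+$, and $\lambda>0$.

Let $0<t<1$, let $i\neq j$ in $I$, and set $\pi(i)\eqdef1$ and $\pi(j)\eqdef t$. For $\pi(r)=\lambda t$ we get $y_i\succ_\pi y_r\sim_\pi y_j$. Thus $y_i\succ_\pi y_j$ also holds for $\pi(r)=\lambda$. In that case $y_i\sim_\pi y_r$, so $y_j\prec_\pi y_r$, that is, $R_0(t,\lambda)<0$. This proves that $R_0(1,u)<0$ for all $u>\lambda$. By Lemma \ref{L:PL}, $\lambda$ is rational; write $\lambda=m/n$.
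\end{proof}

Set $R(\vx,\vz)\eqdef R_0(\vx^n,\vz^m)$. Then $\sg R(x,z)=\cmp(x,z)$ on $\RR^+$. The same holds on the positive cone of any Abelian o-group, because such groups satisfy all universal sentences true in $\RR$. Further, $\sg R(x,x)=0$ for every $x\in K^+$, because $x$ has the type of one of the real numbers $0$ and $1$.

\begin{proposition}\label{P:Ruler}
To each $g\in G_0$ one can assign a finite set $S(g)\subseteq I$ and a term $\vt_g$, in the variables $\vx_i$ for $i\in S(g)$ and one more variable $\vz$, with the following property. For every $K$ and every $p\colon I\to K^+$, there is a total preorder $\preceq_p$ on the disjoint union $G_0\sqcup K^+$ such that
\begin{enumerate}[\upshape(R1)]
\item the restriction of $\preceq_p$ to $G_0$ is admissible;
\item $[g:z]_p=\sg\vt_g(p,z)$ and $[x:z]_p=\sg R(x,z)$, for all $g\in G_0$ and $x,z\in K^+$;
\item $1_G\sim_p1_K$, and $y_i\sim_pp_i$ for all $i\in I$.
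\end{enumerate}
\end{proposition}

\begin{proof}
For $z\in K^+$, let $\pi(p,z)$ send each $i\in I$ to $p_i^n$, the index $r$ to $z^m$, and all other indices to $1$. Let $\vt_g$ be obtained from $\vt_{g,y_r}$ by the corresponding substitution. For $g,h\in G_0$ and $x,z\in K^+$, define
\[
[g:h]_p\eqdef[g:h]_{\pi(p,1)}\,,\quad
[g:z]_p=-[z:g]_p\eqdef[g:y_r]_{\pi(p,z)}\,,\quad
[x:z]_p\eqdef\sg R(x,z)\,.
\]
For $j\in I$ we have $[y_j:z]_p=\sg R(p_j,z)$. Thus $y_j$ and $y_r$ are equivalent at $\pi(p,p_j)$, whence
\begin{equation}\label{Eq:Tie}
[g:p_j]_p=[g:y_j]_p\quad\text{for all }g\in G_0\,.
\end{equation}
It only remains to see that these numbers define a total preorder. Let $X\subseteq G_0$ and $Z\subseteq K^+$ be finite. Choose distinct indices $j(z)\in I$, for $z\in Z$, that occur in none of the terms $\vt_{g,h}$ and $\vt_{g,y_r}$ with $g,h\in X$. Let $p'$ be obtained from $p$ by setting $p'_{j(z)}\eqdef z$ for $z\in Z$. For $g,h\in X$ and $x,z\in Z$, \eqref{Eq:Tie} yields
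\[
[g:h]_p=[g:h]_{p'}\,,\quad[g:z]_p=[g:y_{j(z)}]_{p'}\,,\quad
[x:z]_p=[y_{j(x)}:y_{j(z)}]_{p'}\,.
\]
So on $X\sqcup Z$, our relation is the inverse image of a total preorder of $G_0$.
\end{proof}

The restriction of $\preceq_p$ to $K^+$ does not depend on $p$, and we denote it by $\preceq$. The number $[x:z]$ depends only on the type of $(x,z)$, and
\begin{equation}\label{Eq:Ab}
\text{on the positive cone of an Abelian o-group, $\preceq$ is the given order.}
\end{equation}

Next we show that right multiplication by $y_a$ moves the elements of $G_0$ along $K^+$ in a way that depends only on $p_a$. Given a ternary term $T$, we write
\[
[x*x':z]\eqdef\sg T(x,x',z)\,,
\]
and accordingly $x*x'\prec z$, $x*x'\sim z$, or $x*x'\succ z$. The symbol $x*x'$ does not denote an element of $K$.

\begin{proposition}\label{P:Step}
There are a term $T$ and a set $J\subseteq I$ of cardinality $\kappa$ with the following property. Call $p\colon I\to K^+$ \emph{special} if it takes the value $1$ outside a finite subset of $J$. Then for every special $p$ and all $a\in J$, $g\in G_0$, and $x,z\in K^+$,
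\begin{enumerate}[\upshape(S1)]
\item if $g\sim_px$, then $[gy_a:z]_p=[x*p_a:z]$;
\item if $x*p_a\sim z$, then $[gy_a:z]_p=[g:x]_p$;
\item if $g\preceq_px$ and $x*p_a\prec z$, then $gy_a\prec_pz$; and dually.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $a\in I$. There are an infinite set $I_a\subseteq I\setminus\set{a}$, a finite set $S_a$, and a ternary term $T_a$ such that
\begin{itemize}
\item $S(y_iy_a)\cap S(y_jy_a)=S_a$ for all distinct $i,j\in I_a$;
\item for each $i\in I_a$, substituting $1$ for all variables other than $\vx_i$, $\vx_a$, $\vz$ in $\vt_{y_iy_a}$ gives $T_a(\vx_i,\vx_a,\vz)$.
\end{itemize}
Indeed, first make the term constant on an uncountable set, then apply the $\Delta$-system lemma. By the free set theorem, there is $J\subseteq I$ of cardinality $\kappa$ such that $S_a\cap J\subseteq\set{a}$ for all $a\in J$. We may assume that $T_a=T$ is independent of $a\in J$.

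Now let $p$, $a$, $g$, $x$, $z$ be given, and let $P\subseteq J$ be the finite support of $p$. Choose $i\in I_a$ outside $P\cup S(g)\cup S(gy_a)$ such that $S(y_iy_a)\cap P\subseteq S_a$; all but finitely many $i$ qualify. Then $S(y_iy_a)\cap P\subseteq\set{a}$. Let $p'$ be obtained from $p$ by setting $p'_i\eqdef x$. By (R1)--(R3),
\begin{align*}
[gy_a:y_iy_a]_{p'}&=[g:y_i]_{p'}=[g:x]_{p'}=[g:x]_p\,,\\
[y_iy_a:z]_{p'}&=[x*p_a:z]\,,\\
[gy_a:z]_{p'}&=[gy_a:z]_p\,.
\end{align*}
All three statements now follow from the transitivity of $\preceq_{p'}$.
\end{proof}

Take distinct $a,b\in J$ and a special $p$ with $p_b=x$ and $p_a=x'$. By (S1), the symbol $x*x'$ compares with the elements of $K^+$ exactly as $y_by_a$ does. We may thus handle it as an extra element of the totally preordered set $K^+$, with $1\preceq x*x'$. Taking $g=1$ in (S1), and combining (S1) with (S2), we also get
\begin{gather}
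1*x\sim x\,,\label{Eq:Unit}\\
x*x'\sim z\quad\text{implies that}\quad[\tilde x*x':z]=[\tilde x:x]\,,\label{Eq:Cancel}
\end{gather}
for all $x,\tilde x,x',z\in K^+$.

\begin{lemma}\label{L:Real}
For each $t\in\RR^+$ there is a unique $f(t)\in\RR^+$ such that $t*1\sim f(t)$ in the additive group $\RR$. The function $f$ is strictly increasing and continuous, with $f(0)=1$. It consists of finitely many affine pieces with rational coefficients.
\end{lemma}

\begin{proof}
We have $T(t,1,0)\geq0$. By \eqref{Eq:Unit}, $T(0,0,1)<0$, so $T(t,1,u)<0$ for large $u$. Hence $T(t,1,\cdot)$ has a zero $f(t)\in\RR^+$, which is unique by \eqref{Eq:Ab}. By \eqref{Eq:Unit} and \eqref{Eq:Cancel}, $f(0)=1$ and $f$ is strictly increasing. Its graph is closed, so it is continuous. By Lemma \ref{L:PL}, at each point $(t,1,f(t))$ some word of $T$ vanishes that has a nonzero exponent sum in the third variable. Thus at each point, $f$ agrees with one of finitely many rational affine functions.
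\end{proof}

\section{Varieties of the form $\cV\cA$}\label{S:Prod}

Let $H$ be a pointed \lgrp\ acting transitively on a chain $\Sigma$, with base point $o$, and let $\Gamma$ be $\ZZ$ or $\RR$. Order $\Gamma\times\Sigma$ lexicographically, with $\Gamma$ dominating. The \emph{wreath product} $H\Wr\Gamma$ is the \lgrp\ of all permutations $x$ of the form
\[
(u,\sigma)x=(u+\tau(x),\sigma x_u)\,,\quad\text{where }\tau(x)\in\Gamma\text{ and all }x_u\in H\,.
\]
Its base point is $e\eqdef(0,o)$. If $H\in\cV$, then $H\Wr\Gamma\in\cV\cA$.

The following lemma is due to Glass, Holland, and McCleary \cite{GHM}. We include a proof of the form that we need.

\begin{lemma}\label{L:GHM}
If $\vt=1$ is not an identity of $\cV\cA$, then $\sg\vt(\vec h)\neq0$ for some transitive $H\in\cV$ and some tuple $\vec h$ from $H\Wr\ZZ$.
\end{lemma}

\begin{proof}
Let $\vt(\vec g)\neq1$ in an \lgrp\ $M$ with an $\ell$-ideal $N\in\cV$ such that $M/N$ is Abelian. By Holland's theorem \cite{Hol}, $M$ acts transitively on a chain with a point $o$ moved by $\vt(\vec g)$. Let $P$ be the stabilizer of $o$. Then $Q\eqdef PN$ is a prime $\ell$-ideal, and $\Sigma\eqdef oQ=oN$ is a convex block whose translates are ordered like the Abelian o-group $M/Q$.

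Let $H$ be the \lgrp\ induced by $Q$ on $\Sigma$. On any finite subset of $\Sigma$, an element $g\in Q$ agrees with $(g\wedge n)\vee n^{-1}\in N$, for large enough $n\in N^+$. Hence $H\in\cV$.

Let $D\subseteq M/Q$ consist of the classes of all $w(\vec g)$, for initial segments $w$ of words of $\vt$. Pick representatives $c_\delta$ for $\delta\in D$, with $c_1=1$. There is a homomorphism $\alpha$, from the subgroup of $M/Q$ generated by the classes of the $g_i$ to $\ZZ$, that is strictly increasing on the finite set $D$. Define $h_i\in H\Wr\ZZ$ by $\tau(h_i)\eqdef\alpha(g_iQ)$ and
\[
(h_i)_{\alpha(\delta)}\eqdef\text{the restriction of }c_\delta g_ic_{\delta g_i}^{-1}\text{ to }\Sigma\,,\quad\text{whenever }\delta,\delta g_i\in D\,,
\]
all other components being trivial. The order-embedding $\sigma c_\delta\mapsto(\alpha(\delta),\sigma)$ sends $ow(\vec g)$ to $ew(\vec h)$ for every initial segment $w$, by induction on its length. So $\sg\vt(\vec h)\neq0$.
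\end{proof}

For the rest of this section we apply Section \ref{S:Ruler} to $\cU=\cV\cA$, where $\cV$ is nontrivial, and to $K=H\Wr\RR$, where $H\in\cV$ is transitive. If $\tau(x)>0$, then $x\in K^+$, and we define the \emph{trajectory} $(\sigma_n(x))_{n\in\ZZ}$ of $x$ by
\[
ex^n=(n\tau(x),\sigma_n(x))\,.
\]
For $\gamma\in H^{\RR}$ with $\gamma_0=1$ and for $t\in\RR$, define $s_\gamma^t\in K$ by
\[
(u,\sigma)s_\gamma^t\eqdef(u+t,\sigma\gamma_u^{-1}\gamma_{u+t})\,.
\]
We write $s^t$ if $\gamma$ is constant. Viewing $\gamma$ as an element of $K$ that fixes $e$, we get $s_\gamma^t=\gamma^{-1}s^t\gamma$. Hence $(s_\gamma^{t_1},\dots,s_\gamma^{t_l})$ has the same type as the tuple $(t_1,\dots,t_l)$ of real numbers. Also, $\sigma_n(s_\gamma^t)=o\gamma_{nt}$ for $t>0$.

\begin{lemma}\label{L:Traj}
There are a nonempty finite set $E\subseteq\ZZ\setminus\set{0}$ and signs $\eps_k=\pm1$ for $k\in E$, all independent of $H$, such that the following statements hold whenever $\tau(x)>0$ and $\tau(x')>0$.
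\begin{enumerate}[\upshape(1)]
\item If $\tau(x)<\tau(x')$, then $x\prec x'$.
\item If $\tau(x)=\tau(x')$, $k\in E$, and $\sigma_n(x)=\sigma_n(x')$ for all $n\in E\setminus\set{k}$, then $[x:x']=\eps_k\cmp(\sigma_k(x),\sigma_k(x'))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) follows from \eqref{Eq:Ab} and Lemma \ref{L:Quot}. Now fix $t>0$, and consider only elements with $\tau(x)=t$.

Let $N$ bound the lengths of the words of $R$. If $\sigma_n(x)=\sigma_n(x')$ for $|n|\leq N$, then each of those words moves $e$ in the same way at $(x,x')$ as at $(x,x)$. Hence $x\sim x'$.

Next, let $k\neq0$, and let $\gamma'=\delta\gamma$, where $\delta$ has the value $h$ at $kt$ and the value $1$ elsewhere. The pair $(s_{\gamma'}^t,s_\gamma^t)$ is conjugate under $\gamma$ to $(s_\delta^t,s^t)$, so both pairs have the same type. At the latter pair, a group word sends $e$ to $(nt,oh^l)$, where the integers $n$ and $l$ depend only on $k$ and on the word. So the type depends only on $k$ and on $\sg h=\cmp(o\gamma'_{kt},o\gamma_{kt})$. Since $\gamma$ and $\gamma'$ may be exchanged, there is $\eps_k\in\set{-1,0,1}$, independent of $H$, $t$, $\gamma$, and $\gamma'$, such that
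\[
[s_{\gamma'}^t:s_\gamma^t]=\eps_k\cmp(o\gamma'_{kt},o\gamma_{kt})\,.
\]
Set $E\eqdef\set{k\mid\eps_k\neq0}$. By the previous paragraph, $E\subseteq[-N,N]$. Moreover, since $H$ is transitive, every $x$ is equivalent to some $s_\gamma^t$ with $\gamma$ supported by $\set{nt\mid0<|n|\leq N}$ and $o\gamma_{nt}=\sigma_n(x)$ for $|n|\leq N$. Changing one value of $\gamma$ at a time, we obtain (2).

If $E$ were empty, the same argument would make all $x$ with $\tau(x)=t$ equivalent. But the translations and the constant functions in $\ZZ\Wr\RR$ generate the lexicographic product $\RR\times\ZZ$, acting on itself. This would contradict \eqref{Eq:Ab}.
\end{proof}

\begin{lemma}\label{L:Add}
The relation $t*t'\sim t+t'$ holds for all real $t\geq0$ and $t'>0$.
\end{lemma}

\begin{proof}
By homogeneity and Lemma \ref{L:Real}, it suffices to prove that every slope $\alpha$ of $f$ equals $1$. Pick an irrational $t>0$ in a piece with that slope, so that $f(t)=\alpha t+\beta$ with $\alpha>0$ and $\beta$ rational.

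Let $k\in E$, let $H\eqdef\ZZ$, and let $\gamma$ be the characteristic function of $kt+\ZZ$. Then $s_\gamma^1=s^1$. Comparing types with $\RR$, we get
\[
s_\gamma^t*s^1\sim s_\gamma^{f(t)}\quad\text{and}\quad s^t*s^1\sim s^{f(t)}\,.
\]
The trajectories of $s_\gamma^t$ and $s^t$ differ exactly at $k$, so these two elements are not equivalent. By \eqref{Eq:Cancel}, neither are $s_\gamma^{f(t)}$ and $s^{f(t)}$. Hence $nf(t)\in kt+\ZZ$ for some $n\in E$, which implies $n\alpha=k$. We have proved that $E\subseteq\alpha E$. As $E$ is a nonempty finite set of nonzero numbers, $\alpha=1$.
\end{proof}

The next lemma is the key step. Although $z$ and $x$ need not commute, $z$ can be replaced by an equivalent element that commutes with $x$.

\begin{lemma}\label{L:Link}
Let $x,z,z'\in K$, where $t\eqdef\tau(z)$ and $t'\eqdef\tau(x)$ are positive and $t/t'$ is irrational. If $e(z')^n=ez^nx^n$ for all $n\in\ZZ$, then $z*x\sim z'$.
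\end{lemma}

\begin{proof}
The equation $x=s_\gamma^{t'}$ means that $\gamma_{u+t'}=\gamma_ux_u$ for all $u$. It has a solution $\gamma$ with arbitrarily prescribed values at one point of each coset of $t'\ZZ$. The numbers $nt$ lie in distinct cosets. So we can arrange that $\gamma_0=1$ and that $s_\gamma^t$ has the same trajectory as $z$. Then $e(s_\gamma^{t+t'})^n=es_\gamma^{nt}x^n=e(z')^n$ for all $n$. By Lemmas \ref{L:Traj} and \ref{L:Add},
\[
z\sim s_\gamma^t\quad\text{and}\quad s_\gamma^t*x\sim s_\gamma^{t+t'}\sim z'\,.
\]
Now apply \eqref{Eq:Cancel}.
\end{proof}

\begin{theorem}\label{T:Prod}
Let $\cV$ be a nontrivial variety of \lgrp{s}, let $\kappa$ be a regular uncountable cardinal, and let $G$ be an \lgrp. If $\Csc\rF_{\cV\cA}(\kappa^+)$ is a homomorphic image of $\Csc G$, then $\rF_{\cV\cA}(\kappa)$ or $\rF_{\cV^\partial\cA}(\kappa)$ is a homomorphic image of an \lsgrp\ of $G$.
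\end{theorem}

\begin{proof}
Fix $k\in E$. Set $\cV'\eqdef\cV$ if $\eps_k=1$, and $\cV'\eqdef\cV^\partial$ otherwise. Fix distinct $b,c\in J$, and set $u_a\eqdef y_ay_c^{-1}$ for $a\in J\setminus\set{b,c}$. It suffices to prove that every relation between the $u_a$ is an identity of $\cV'\cA$.

Suppose that $\vt=1$ is not such an identity, and let $a_1,\dots,a_l\in J\setminus\set{b,c}$ be distinct. By Lemma \ref{L:GHM}, $\sg\vt(h_1,\dots,h_l)\neq0$ in some $H'\Wr\ZZ$, where $H'\in\cV'$ acts transitively on a chain $\Sigma'$. Write $h_i=v_{a_i}v_c^{-1}$, in such a way that $d_a\eqdef\tau(v_a)$ is positive for each $a\in A\eqdef\set{a_1,\dots,a_l,c}$. There is a term $\vt'$ in variables indexed by $A$ such that $\vt(\vec u)=\vt'(\vec y)$ and $\vt(\vec h)=\vt'(\vec v)$. We must prove that $\vt'(\vec y)\neq1$.

Let $\Sigma$ be $\Sigma'$ if $\eps_k=1$, and the reversed chain otherwise. Let $H$ be the permutation group $H'$, viewed as acting on $\Sigma$. Then $H\in\cV$; set $K\eqdef H\Wr\RR$. Choose an irrational number $\xi$ larger than every $d_a$ times the length of any word of $\vt'$.

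For $a\in A$, choose $\delta^a\in H^{\ZZ}$ such that $(v_a)_j=(\delta^a_j)^{-1}\delta^a_{j+d_a}$ for all $j\in\ZZ$. Define $\gamma^a\in H^{\RR}$ by
\[
\gamma^a_{k(\xi+j)}\eqdef\delta^a_j\ \ (j\in\ZZ)\,,\qquad
\gamma^a_u\eqdef1\ \text{ for }u\notin k(\xi+\ZZ)\,,
\]
and set $p_a\eqdef s_{\gamma^a}^{d_a}$. For each $\omega=(j,\sigma)\in\ZZ\times\Sigma'$ with $j>-\xi$, choose $z(\omega)\in K$ such that
\[
\tau(z(\omega))=\xi+j\,,\qquad\sigma_k(z(\omega))=\sigma\,,\qquad
\sigma_n(z(\omega))=o\ \text{ for }n\neq k\,.
\]
By Lemma \ref{L:Traj}, $z$ is strictly increasing from the order of $\ZZ\times\Sigma'$ to $\prec$. Set $p_b\eqdef z(0,o)$, and $p_i\eqdef1$ for all remaining $i$. Then $p$ is special.

We claim that $ez(\omega)^np_a^n=ez(\omega v_a)^n$ for all $n\in\ZZ$. For $n=k$ this is the definition of $\gamma^a$. For $n\neq k$ it holds because $n(\xi+\ZZ)$ is disjoint from $k(\xi+\ZZ)$. By Lemma \ref{L:Link}, $z(\omega)*p_a\sim z(\omega v_a)$. By (S2), it follows that
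\[
g\sim_pz(\omega)\quad\text{iff}\quad gy_a\sim_pz(\omega v_a)\,,\qquad\text{for all }g\in G_0\,.
\]
Start from $y_b\sim_pz(0,o)$, and use this equivalence in either direction for each letter. We get $y_bw(\vec y)\sim_pz\bigl((0,o)w(\vec v)\bigr)$ for every word $w$ of $\vt'$; the choice of $\xi$ keeps all intermediate points in the domain of $z$. Hence $[y_bw(\vec y):y_b]_p=\sg w(\vec v)$. Since $\preceq_p$ is admissible and multiplication distributes over joins and meets,
\[
[y_b\vt'(\vec y):y_b]_p=\sg\vt'(\vec v)\neq0\,.
\]
Therefore $\vt'(\vec y)\neq1$.
\end{proof}

\section{Representable \lgrp{s}}\label{S:Repr}

In this section we apply Section \ref{S:Ruler} to $\cU=\cR$. In an o-group, an element is determined by its trajectory, so Lemma \ref{L:Link} has no counterpart. We replace commuting pairs by pairs that generate Medvedev's ordered wreath product $\ZZ\wr\ZZ$ (cf. \cite{KM}).

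Write $a\ll b$ if $a^n<b$ for all $n\in\ZZ$. Call $(v,x)$ a \emph{Medvedev pair} if $1<v\ll x$, the elements $v_n\eqdef x^nvx^{-n}$ commute pairwise, and $v_n\ll v_{n+1}$ for all $n\in\ZZ$. Set $\Lambda\eqdef\ZZ[q,q^{-1}]$, and order $\QQ(q)\supseteq\Lambda$ so that $q$ is infinitely large. For $\phi=\sum c_nq^n\in\Lambda$, set $v^\phi\eqdef\prod v_n^{c_n}$. The group generated by a Medvedev pair consists of the elements $v^\phi x^n$, ordered lexicographically by $(n,\phi)$. So all Medvedev pairs have the same type.

For an o-group $H$, we use two constructions. The first is the lexicographic product $H\times\seq{\zeta}$, where $\zeta>1$ is central and smaller than every element $h>1$ of $H$; here $\seq{\zeta}$ is the infinite cyclic group. For the second, let $B(H)$ be the restricted direct power of $H$ indexed by $\frac12\ZZ$, ordered by the last nontrivial coordinate. Denote by $h_{[n]}$ the copy of $h\in H$ at the position $n$. Let $W(H)$ be the o-group obtained by adjoining an element $s$, larger than all of $B(H)$, such that $sh_{[n]}s^{-1}=h_{[n+1]}$.

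\begin{lemma}\label{L:MedOrd}
There is a sign $\eps=\pm1$ such that
\begin{enumerate}[\upshape(1)]
\item $[v^\phi x:v^{\phi'}x]=\eps\cmp(\phi,\phi')$, for every Medvedev pair $(v,x)$ and all $\phi,\phi'\in\Lambda$;
\item $[gs:g's]=\eps\cmp(g,g')$, for every o-group $H$ and all $g,g'\in B(H)$ supported by integers.
\end{enumerate}
\end{lemma}

\begin{proof}
The number $\eps\eqdef[vx:x]$ is the same for all Medvedev pairs. After adjoining a small central element $\zeta$ as above, $(v\zeta,x)$ is also a Medvedev pair. So $\eps=0$ would imply $v\zeta x\sim x\sim vx$. This contradicts \eqref{Eq:Ab}, because $v\zeta x$ and $vx$ are distinct and commute. If $\phi>\phi'$, then $(v^{\phi-\phi'},v^{\phi'}x)$ is a Medvedev pair, and (1) follows.

Call $v\in B(H)$ \emph{simple} if $v>1$ and the support of $v$ has at most one point in each coset of $\ZZ$. For every $x\in B(H)s$, the conjugates $x^nvx^{-n}$ of a simple element have pairwise disjoint supports, and $(v,x)$ is a Medvedev pair. Thus $[vx:x]=\eps$.

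For (2), it now suffices to write any $g>1$ supported by integers as a product of simple elements. Let $g=(h_0)_{[n]}(h_1)_{[n-1]}\cdots(h_l)_{[n-l]}$ with $h_0>1$, and set $\eta\eqdef(h_0)_{[n-1/2]}$. Then
\[
g=\bigl((h_0)_{[n]}\eta^{-l}\bigr)\cdot\prod\nolimits_{i=1}^{l}\bigl(\eta\,(h_i)_{[n-i]}\bigr)\,,
\]
and each factor is simple.
\end{proof}

\begin{lemma}\label{L:MedMult}
There are integers $m>0$, $C>0$, $d$, and $c$, with $\sg c=\eps$, such that for every Medvedev pair $(v,x)$, the symbol $v^m*x$ lies strictly between $v_d^cv_{d-1}^{-C}x$ and $v_d^cv_{d-1}^{C}x$ with respect to $\preceq$.
\end{lemma}

\begin{proof}
At $(v^\psi,x,v^\phi x)$, each word of $T$ takes a value $v^{A\psi+B\phi}x^n$, where $A,B\in\Lambda$ and $n\in\ZZ$ depend only on the word. Hence
\[
[v^\psi*x:v^\phi x]=\Theta(\psi,\phi)\qquad(\psi\in\Lambda^+,\ \phi\in\Lambda)\,,
\]
where $\Theta$ is a max-min of constants and of signs of linear forms. As such, $\Theta$ is defined on $\QQ(q)^2$ and is invariant under multiplication by positive scalars.

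By \eqref{Eq:Unit} and Lemma \ref{L:MedOrd}, $\Theta(0,\pm1)=\mp\eps$. By Lemma \ref{L:PL}, $\Theta(1,\pm\phi)=\mp\eps$ for large $\phi$, and so $\Theta(1,\phi_0)=0$ for some $\phi_0\in\QQ(q)$. Write $\phi_0=\phi_1/\psi_1$, with $\phi_1,\psi_1\in\Lambda$ and $\psi_1>0$. Then $v^{\psi_1}*x\sim v^{\phi_1}x$. Since $1\prec v^{\psi_1}$, it follows from \eqref{Eq:Unit} and \eqref{Eq:Cancel} that $x\prec v^{\phi_1}x$. Thus $\sg\phi_0=\eps$.

For every integer $m>0$ we likewise have $v^{m\psi_1}*x\sim v^{m\phi_1}x$. Hence, for all $\phi\in\Lambda$,
\[
[v^m*x:v^\phi x]=\Theta(m\psi_1,\phi\psi_1)
=[v^{m\phi_1}x:v^{\phi\psi_1}x]=\eps\cmp(m\phi_0,\phi)\,.
\]
Choose $m$ so that the leading term $cq^d$ of $m\phi_0$ has an integer coefficient. Then choose $C$ so that $|m\phi_0-cq^d|<Cq^{d-1}$.
\end{proof}

\begin{theorem}\label{T:Repr}
Let $\kappa$ be a regular uncountable cardinal and let $G$ be an \lgrp. If $\Csc\rF_{\cR}(\kappa^+)$ is a homomorphic image of $\Csc G$, then $\rF_{\cR}(\kappa)$ is a homomorphic image of an \lsgrp\ of $G$.
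\end{theorem}

\begin{proof}
Fix distinct $j_0,j_1\in J$, and set $u_j\eqdef y_{j_0}^{-1}y_j$ for $j\in J\setminus\set{j_0,j_1}$. It suffices to prove that every relation between the $u_j$ holds identically in every o-group $H_0$.

Set $H_1\eqdef H_0\times\seq{\zeta}$, $H_2\eqdef W(H_1)$, and $K\eqdef W(H_2)$. Denote the distinguished elements of $H_2$ and $K$ by $\sigma$ and $s$, respectively. Let $m$, $c$, $d$ be as in Lemma \ref{L:MedMult}. For $a\in H_1$, define elements of $H_2$ by
\[
h(a)\eqdef a_{[0]}\sigma>1\,,\qquad\rho(a)\eqdef h(a)^c\,,\qquad
\Delta(a)\eqdef a_{[0]}a_{[1]}\cdots a_{[|c|-1]}\,.
\]
Then $\Delta$ is an embedding of o-groups. Moreover, $\rho(a)=\Delta(a)\sigma^c$ if $c>0$, while $\rho(a)=\sigma^c\Delta(a)^{-1}$ if $c<0$. So $\rho$ is strictly increasing if $\eps=1$, and strictly decreasing if $\eps=-1$.

For $b\in H_1$, set $g_b\eqdef\rho(b)\rho(1)^{-1}$ if $d\geq1$, and $g_b\eqdef\rho(1)^{-1}\rho(b)$ if $d\leq0$. The formulas for $\rho$ show that
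\[
\rho(a\circ b)=
\begin{cases}g_b\rho(a)&\text{if }d\geq1\,,\\ \rho(a)g_b&\text{if }d\leq0\,,\end{cases}
\]
where $a\circ b$ is either always $ab$ or always $ba$, the choice depending only on $c$ and $d$. In the second case we perform the construction with the opposite group of $H_1$, with the same order. We may thus assume that $a\circ b=ab$.

Now define elements of $K^+$ by
\[
z(a)\eqdef(h(a)^m)_{[0]}\,,\qquad Z(a)\eqdef\rho(a)_{[d]}s\,,\qquad
x_b\eqdef(g_b)_{[d]}s\,.
\]
Consider the Medvedev pair $(v,x_b)$, where $v\eqdef h(a)_{[0]}$. Conjugation by $x_b$ shifts positions by one, and it conjugates by $g_b$ the entry that passes from position $d-1$ to position $d$. So $v_d=(g_bh(a)g_b^{-1})_{[d]}$ if $d\geq1$, and $v_d=h(a)_{[d]}$ if $d\leq0$. In both cases $v_d^cx_b=Z(ab)$. By Lemma \ref{L:MedMult}, $z(a)*x_b$ lies between two elements of the form $\rho(ab)_{[d]}l_{[d-1]}s$, with $l\in H_2$. Lemma \ref{L:MedOrd}(2) now shows that $Z$ is strictly increasing with respect to $\prec$, and that
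\begin{equation}\label{Eq:Approx}
Z(ab\zeta^{-1})\prec z(a)*x_b\prec Z(ab\zeta)\qquad(a,b\in H_1)\,.
\end{equation}

Let $\vt(\vec u)=1$ be a relation in $G$. Choose arbitrary $b_j\in H_0$ for the finitely many indices $j$ involved, and set $b_{j_0}\eqdef1$. Let $p$ be the special map with $p_j\eqdef x_{b_j}$ for these indices and for $j_0$, with $p_{j_1}\eqdef Z(1)$, and with the value $1$ elsewhere. For $a\in H_0$, set
\begin{align*}
X(a)&\eqdef\set{g\in G_0\mid z(a\zeta^{-n})\preceq_pg\preceq_pz(a\zeta^n)\text{ for some }n\geq0}\,,\\
Y(a)&\eqdef\set{g\in G_0\mid Z(a\zeta^{-n})\preceq_pg\preceq_pZ(a\zeta^n)\text{ for some }n\geq0}\,.
\end{align*}
By \eqref{Eq:Approx} and (S3), $g\preceq_pz(a\zeta^n)$ implies $gy_j\prec_pZ(ab_j\zeta^{n+1})$. By the dual of (S3), $gy_j\preceq_pZ(ab_j\zeta^n)$ implies $g\prec_pz(a\zeta^{n+1})$. The lower bounds are handled in the same way. Thus $X(a)y_j=Y(ab_j)$, whence $Y(a)u_j=Y(ab_j)$.

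Since $y_{j_1}\in Y(1)$, we obtain $y_{j_1}w(\vec u)\in Y(w(\vec b))$ for every group word $w$. If $a<a'$ in $H_0$, then $Y(a)$ lies strictly below $Y(a')$. By admissibility, it follows that $y_{j_1}=y_{j_1}\vt(\vec u)$ belongs to $Y(\vt(\vec b))$. Therefore $\vt(\vec b)=1$.
\end{proof}

\section{Weakly Abelian and nilpotent \lgrp{s}}\label{S:Ham}

We first show that the main result does not extend to all varieties. The proof uses only the Mal'cev correspondence, in the form familiar from the theory of ordered nilpotent groups (cf. \cite{KM}).

\begin{proposition}\label{P:Nilp}
For every nilpotent \lgrp\ $G$ there is an Abelian \lgrp\ $A$ such that $\Csc G\cong\Csc A$.
\end{proposition}

\begin{proof}
Nilpotent \lgrp{s} are representable, and the order of a nilpotent o-group extends to its Mal'cev completion. So $G$ embeds into a product $\prod K_i$ of divisible nilpotent o-groups of bounded class. The elements of that product with a positive power in $G$ form a divisible \lsgrp\ $\hat G$, and $\Csc\hat G\cong\Csc G$.

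The Lie addition $x+y$, on $K_i$ and on $\hat G$, is the product of $xy$ with rational powers of iterated commutators, and $nx=x^n$. In $K_i$, the element $x+y$ is therefore congruent to $xy$ modulo elements infinitely smaller than $|x|\vee|y|$. Two consequences follow. First, $K_i^+$ is also the positive cone of a total order on $(K_i,+)$. Second, for $x,y\in K_i^+$, if $x\leq y$ in one of the two orders, then $x\leq y^2$ in the other.

Since $\hat G$ is closed under positive parts, $A\eqdef(\hat G,+)$ is an \lsgrp\ of $\prod(K_i,+)$. It has the same positive cone as $\hat G$, and the relation ``$x\leq y^n$ for some $n$'' on that cone is the same for both structures.
\end{proof}

Nilpotent \lgrp{s} are weakly Abelian, but Proposition \ref{P:Nilp} does not extend to the variety $\cH$.

\begin{theorem}\label{T:Ham}
There is a variety $\cU\subseteq\cH\cap\cA^2$ such that $\Csc\rF_{\cU}(\aleph_2)$ is not a homomorphic image of $\Csc G$ for any Abelian \lgrp\ $G$.
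\end{theorem}

\begin{proof}
Order $\Bbbk\eqdef\QQ(q)$ so that $q-1$ is a positive infinitesimal. Let $K$ be the group of all maps $\xi\mapsto q^n\xi+\beta$, for $n\in\ZZ$ and $\beta\in\Bbbk$, ordered lexicographically by $(n,\beta)$. It is an o-group in $\cH\cap\cA^2$. Let $\cU$ be the variety that it generates. Suppose that the assumptions of Section \ref{S:Ruler} hold, with $\kappa=\aleph_1$ and $G$ Abelian.

Each $G_0/{\sim_p}$ is then an Abelian o-group. Any finite subset of $K^+$ can be listed among the values of a special map $p$. By (R3), (S1), and the compactness theorem, there is thus a map $\lambda$ from $K^+$ to an additive Abelian o-group such that
\[
[x:z]=\cmp(\lambda x,\lambda z)\quad\text{and}\quad[x*x':z]=\cmp(\lambda x+\lambda x',\lambda z)\,.
\]
The same holds with $\RR$ in place of $K$.

It follows that the operation $t\oplus t'\eqdef t'f(t/t')$ on positive reals is commutative and associative. Let $\alpha>0$ be the first slope of $f$. Then $t\oplus t'=tf(t'/t)=t+\alpha t'$ whenever $t'/t$ is small. For large $t$, associativity yields $t+\alpha t'+\alpha t''=t+\alpha(t'\oplus t'')$, so $\oplus$ is ordinary addition. Comparing types with $\RR$, we get $\lambda(x^n)=n\lambda x$ for all $x>1$ in $K$ and all $n>0$.

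For $b\in\Bbbk$, let $d_b\in K$ be the map $\xi\mapsto q\xi+(q-1)b$, and set $\mu(b)\eqdef\lambda d_b$. Conjugation by increasing affine maps of $\Bbbk$ gives automorphisms of the o-group $K$. These act on the parameter $b$ by arbitrary increasing affine maps.

The group generated by $d_0$ and $d_1$ consists of maps $\xi\mapsto q^n\xi+(q-1)P(q)$ with $P\in\ZZ[q,q^{-1}]$. Sending such a map to $(n,P(1))$ defines an isotone homomorphism to the lexicographic product $\ZZ\times\ZZ$. By \eqref{Eq:Ab} and Lemma \ref{L:Quot}, $d_0\prec d_1$. Hence $\mu$ is strictly increasing.

The function $b\mapsto[d_0*d_1:d_b^2]$ has the form required in Lemma \ref{L:PL}, and it has opposite signs at $0$ and $1$. So it vanishes at some $\phi$ with $0<\phi<1$. Using the automorphisms above, we get
\[
\mu(b)+\mu(b')=2\mu\bigl(b+\phi(b'-b)\bigr)\quad\text{whenever }b<b'\,.
\]
Applying this to $(0,1)$, $(0,\phi)$, and $(\phi,1)$ gives $\mu(\phi^2)+\mu(2\phi-\phi^2)=2\mu(\phi)$. Applying it once more gives $\phi^2+2\phi^2(1-\phi)=\phi$, whence $\phi=1/2$. Thus the sequence $(\mu(n))_{n\in\ZZ}$ is an arithmetic progression. In particular, $\mu(n+1)+n\mu(0)=(n+1)\mu(1)$, so
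\[
[d_{n+1}*d_0^n:d_b^{n+1}]=\cmp(1,b)\qquad(n>0,\ b\in\Bbbk)\,.
\]
By Lemma \ref{L:PL}, some word of $T$ evaluates at $(d_{n+1},d_0^n,d_b^{n+1})$ to the translation by $(n+1)A+bC$, where $A,C\in\ZZ[q,q^{-1}]$, $C\neq0$, and $(n+1)A+C=0$. Each occurrence of the third variable contributes a summand $\pm q^j(q^{n+1}-1)$ to $C$. So the coefficients of $C$ are bounded in absolute value by $2N$, where $N$ bounds the lengths of the words of $T$. They are also divisible by $n+1$. For $n\geq2N$, this is a contradiction.
\end{proof}

\section{Conrad frames of varieties}\label{S:Cons}

\begin{corollary}\label{C:Var}
Let $\cU$ be either $\cR$ or $\cV\cA$, for a nontrivial variety $\cV$. The following are equivalent, for every variety $\cW$ of \lgrp{s}:
\begin{enumerate}[\upshape(1)]
\item $\bC(\cU)\subseteq\bC(\cW)$;
\item $\Csc\rF_{\cU}(\aleph_2)$ is a homomorphic image of a member of $\bC(\cW)$;
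\item $\cU\subseteq\cW$ or $\cU^\partial\subseteq\cW$.
\end{enumerate}
\end{corollary}

\begin{proof}
The implications (3)$\Rightarrow$(1)$\Rightarrow$(2) are trivial. Since $(\cV\cA)^\partial=\cV^\partial\cA$, the implication (2)$\Rightarrow$(3) follows from Theorems \ref{T:Prod} and \ref{T:Repr}, with $\kappa=\aleph_1$.
\end{proof}

The varieties $\cL$, $\cN$, $\cR$, and $\cA^n$ for $n\geq2$ are self-dual, and Corollary \ref{C:Var} applies to each of them. Together with Theorem \ref{T:Ham}, this gives the following.

\begin{corollary}\label{C:Chain}
All the containments
\[
\bC(\cA)\subset\bC(\cH)\subset\bC(\cR)\subset\bC(\cN)\subset\bC(\cL)\,,\qquad
\bC(\cA)\subset\bC(\cA^2)\subset\bC(\cA^3)\subset\cdots
\]
are strict. In each case, some member of the larger class, with at most $\aleph_2$ elements, is not even a homomorphic image of a member of the smaller class.
\end{corollary}

\begin{corollary}\label{C:Many}
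Let $\cV$ and $\cV'$ be nontrivial varieties properly contained in $\cN$. Then $\bC(\cV\cA)=\bC(\cV'\cA)$ iff $\cV'\in\set{\cV,\cV^\partial}$. Hence there are $2^{\aleph_0}$ distinct classes of the form $\bC(\cU)$.
\end{corollary}

\begin{proof}
Set $\cU\eqdef\cV\cA$ and $\cU'\eqdef\cV'\cA$, and suppose that $\bC(\cU)=\bC(\cU')$. By Corollary \ref{C:Var}, after dualizing $\cV'$ if necessary, $\cU\subseteq\cU'$. Moreover, $\cU'$ is contained in $\cU$ or in $\cU^\partial$. In the second case $\cU\subseteq\cU^\partial$, so $\cU=\cU^\partial$. Thus $\cU=\cU'$ in both cases. The nontrivial varieties properly contained in $\cN$ form a free semigroup under multiplication \cite{GHM}, so $\cV=\cV'$. The converse is trivial, and there are $2^{\aleph_0}$ such varieties (cf. \cite{KM}).
\end{proof}

We also obtain a statement about individual \lgrp{s}.

\begin{corollary}\label{C:Involved}
For every \lgrp\ $H$ there is an \lgrp\ $F$ such that $H$ is a homomorphic image of an \lsgrp\ of every \lgrp\ $G$ with $\Cs G\cong\Cs F$. If $H$ is normal-valued, representable, or a member of $\cA^n$ with $n\geq2$, then $F$ can be chosen with the same property.
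\end{corollary}

\begin{proof}
Let $\cU$ be the relevant variety among $\cL$, $\cN$, $\cR$, and $\cA^n$. Take $F\eqdef\rF_{\cU}(\kappa^+)$, for a regular uncountable $\kappa\geq|H|$.
\end{proof}

\begin{remark}\label{Rk:Sharp}
The cardinal $\aleph_2$ cannot be lowered. Every $\Csc G$ is completely normal, and every completely normal distributive lattice with zero and at most $\aleph_1$ elements is a homomorphic image of a member of $\bC(\cA)$, by Plo\v{s}\v{c}ica and Wehrung \cite{PW1}. Moreover, as recalled in the Introduction, every member of $\bC(\cN)$ with at most $\aleph_1$ elements belongs to $\bC(\cA)$. So if $\cU\subseteq\cN$ is as in Corollary \ref{C:Var}, and $\cW$ is a nontrivial variety containing neither $\cU$ nor $\cU^\partial$, then the least cardinality of a member of $\bC(\cU)\setminus\bC(\cW)$ is exactly $\aleph_2$.
\end{remark}

\begin{problem}
Which varieties $\cU$ of \lgrp{s} satisfy $\bC(\cU)=\bC(\cA)$? Does Corollary \ref{C:Var} hold for $\cU=\cH$?
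\end{problem}

By Proposition \ref{P:Nilp}, the first condition holds for all nontrivial nilpotent varieties. By Theorems \ref{T:Prod} and \ref{T:Ham}, it fails for every variety containing $\cA^2$ or $\cH\cap\cA^2$. For the second question, the results of Section \ref{S:Ruler} remain available, but the o-groups $W(H)$ used in Section \ref{S:Repr} are not weakly Abelian unless $H$ is trivial.

\end{document}
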